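# Equivalence and singularity for fractional SDEs with irregular drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the equation $dX_t=b(X_t)\,dt+dB_t$, where $B$ is a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(0,1)$ and $b$ has Hölder–Besov regularity above $\frac12-\frac1{2H}$. For $H\ne\frac12$, the known conditions for the law of $X$ to be absolutely continuous with respect to that of the noise are only sufficient. We determine the Lebesgue decomposition of this law for all $H$ and $d$. Its absolutely continuous part consists of the paths along which a square function of $b$ is integrable. If $Hd<1$, the two laws are equivalent if and only if $b$ lies locally in the $L^2$-Sobolev space of order $1-\frac1{2H}$. As consequences, the Catellier–Gubinelli condition for Girsanov's theorem is sharp, and skew fractional Brownian motion changes from equivalent to singular at $H=\frac13$.

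## 1. Introduction

Equations with irregular drift and fractional noise,

$$X_t=x+\int_0^t b(X_u)\,du+B_t,\qquad t\in[0,T],\tag{1.1}$$

were studied in [17] as a non-Markovian instance of regularization by noise. Here $B$ is a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$. The original tool is Girsanov's theorem. It shows that the law $P$ of $X$ is equivalent to the law $Q$ of $x+B$ if $b$ belongs to the Hölder–Besov space $\mathcal C^\alpha$ with $\alpha>1-\frac1{2H}$; see [5, 17] and [11, Appendix C]. It also applies to certain integrable drifts [2, 15].

Solutions, however, exist as soon as $\alpha>\frac12-\frac1{2H}$ [11]. They are unique in law if $H\le\frac12$ [4]; see [21] for recent work on $H>\frac12$. These results avoid comparing $P$ with $Q$, and Girsanov's theorem is not expected to hold for all drifts that admit a solution [3, Section 1].

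When is $P$ absolutely continuous with respect to $Q$? For $H=\frac12$, the classical criterion is $\int_0^T|b(X_t)|^2dt<\infty$ [16, Chapter 7], which in one dimension is decided by local square integrability of $b$ [9]. For $H\neq\frac12$, we know of no necessary condition. The answer is simplest if $Hd<1$, which covers every $H$ when $d=1$. Throughout the paper,

$$s=1-\frac1{2H}.$$

**Theorem 1.1.** *Let $Hd<1$ and $b\in\mathcal C^\alpha$ with $\alpha>\frac12-\frac1{2H}$. Let $X$ be a weak solution of (1.1) such that $X-B$ is almost surely Hölder continuous of order $\frac{1+H}2$.*

1. *$P$ and $Q$ are equivalent if and only if $b\in W^{s,2}_{\rm loc}(\mathbb R^d)$.*
2. *The laws of $X$ and $x+B$ on $[0,t]$ are mutually singular for every $t\in(0,T]$ if and only if there is no neighborhood of $x$ on which $b$ belongs to $W^{s,2}$.*

The negative half does not follow from time regularity alone, because perturbations outside the Cameron–Martin space can be invisible. If $B'$ is an independent fBm with parameter $H'>H+\frac14$, then $B+B'$ is equivalent to $B$ [7, 20], although the Cameron–Martin space requires regularity $H+\frac12$. The drift term in (1.1) has regularity $1+\alpha H$, so this analogy would place the threshold at $\alpha=1-\frac3{4H}$. It fails because the drift term depends on the noise and can be tested against the observed path.

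Our main technical result, stated in Section 2, decides when $\int_0^\cdot f(X_u)\,du$ belongs to the Cameron–Martin space (Theorem 2.1). Sufficient conditions for Sobolev regularity of such compositions appear in [5, 6, 11, 13]; our condition is also necessary. The proof freezes the drift over a short lag, a device familiar from [10, 15]. In Section 3, we deduce the Lebesgue decomposition of $P$ in every dimension (Theorem 3.1). Section 4 compares solutions with different drifts and treats two examples. Sections 5 and 6 contain the proofs.

We do not consider time-dependent drifts or multiplicative noise. The letters $c$ and $C$ stand for positive constants that need not be the same at each occurrence.

## 2. Sobolev regularity of additive functionals

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfy the usual conditions. As in [4, 17], we assume that

$$B_t=\int_0^tK(t,u)\,dW_u,$$

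where $W$ is an $(\mathcal F_t)$-Brownian motion and $K$ is the Molchan–Golosov kernel. We use the following standard facts (see [8, 18]).

- $B$ and $W$ generate the same filtration, and $K(t,u)\sim c_H(t-u)^{H-1/2}$ as $t\downarrow u>0$, with $c_H>0$.
- The operator $\mathcal Kv(t)=\int_0^tK(t,u)v_u\,du$ maps $L^2[0,T]$ bijectively onto the Cameron–Martin space $\mathcal H=\{\varphi\in W^{H+1/2,2}(0,T):\varphi_0=0\}$. The same holds on every interval $[0,t]$, so $\mathcal K^{-1}$ is causal.
- Every $\varphi\in\mathcal H$ satisfies $\varphi_{t+\varepsilon}-\varphi_t=o(\varepsilon^H)$.

Note that $sH=H-\frac12\in(-\frac12,\frac12)$. Hence a continuous path $\varphi$ with $\varphi_0=0$, extended by constants outside $[0,T]$, lies in $\mathcal H$ exactly when its derivative lies in $W^{sH,2}(\mathbb R)$.

Fix a smooth radial function $\chi$ on $\mathbb R^d$ with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. The Littlewood–Paley blocks of a distribution $f$ are

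$$f_0=S_0f,\qquad f_j=S_jf-S_{j-1}f\quad(j\ge1),\qquad\text{where }S_j=\chi(2^{-j}D).$$

By definition, $f\in\mathcal C^\alpha$ if $\|f_j\|_\infty\le C2^{-j\alpha}$ for all $j$. The *energy* of $f$ along $X$ is

$$\mathcal E^f_t=\sum_{j\ge0}4^{js}\int_0^t|f_j(X_u)|^2\,du\in[0,\infty].$$

We also regard it as a functional on $C([0,T];\mathbb R^d)$.

**Assumption (P).** We have $X=x+\psi+B$, where $\psi$ is adapted, $\psi_0=0$, and $\psi$ is almost surely Hölder continuous of order $\gamma$ with $\max(H,\frac12)<\gamma\le\min(1,H+\frac12)$.

**Theorem 2.1.** *Suppose that Assumption (P) holds and that $f\in\mathcal C^\alpha$ with $\alpha>1-\gamma/H$. Then $\int_0^\cdot S_nf(X_u)\,du$ converges uniformly in probability to a continuous process $A^f$, and*

$$\{A^f\in\mathcal H\}=\{\mathcal E^f_T<\infty\}\qquad\text{almost surely.}$$

To pass from energies to Sobolev norms, we need one more fact. A related result for perturbations of finite variation is proved in [3].

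**Proposition 2.2.** *Suppose that Assumption (P) holds and that $Hd<1$. Let $\Gamma$ be an event on which the $\gamma$-Hölder seminorm of $\psi$ is bounded by a constant. Then the measure $\ell_\Gamma(U)=\mathbb E[\mathbf 1_\Gamma\int_0^T\mathbf 1_U(X_t)\,dt]$ has a bounded continuous density.*

## 3. Lebesgue decomposition of the law

A continuous adapted process $X$ is a *weak solution* of (1.1) if $\psi=X-x-B$ is the limit of $\int_0^\cdot S_nb(X_u)\,du$, uniformly in probability. We work under the following condition.

**Assumption (S).** We have $b\in\mathcal C^\alpha$ with $\alpha>\frac12-\frac1{2H}$, and $X$ is a weak solution for which $\psi$ is almost surely Hölder continuous of order $\frac{1+H}2$.

Every such $b$ admits such a solution. Indeed, we may assume that $\alpha<0$. Then [11, Theorem 8.2 and Lemma 8.4] give a solution with $\|\psi_t-\psi_u\|_{L^m}\le C_m|t-u|^{1+\alpha H}$ for all $m$ (see also [4, Section 2]), and $1+\alpha H>\frac{1+H}2$.

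Under Assumption (S), Theorem 2.1 applies to $f=b$ with $\gamma=\frac{1+H}{2}$, and $A^b=\psi$. It also applies under $Q$, with the perturbation $0$.

**Theorem 3.1.** *Suppose that Assumption (S) holds, with any $H\in(0,1)$ and $d\geq1$.*

1. *The restriction of $P$ to $\{\mathcal E_T^b<\infty\}$ is absolutely continuous with respect to $Q$. Its restriction to $\{\mathcal E_T^b=\infty\}$ is singular with respect to $Q$.*
2. *$P$ and $Q$ are equivalent if and only if $\mathcal E^b_T<\infty$ almost surely under both. In that case,*
$$\frac{dP}{dQ}=\exp\Big(\int_0^T\mathcal K^{-1}A^b\cdot dW'-\frac12\int_0^T|\mathcal K^{-1}A^b|^2\,dt\Big),$$
*where $W'$ is the $Q$-Brownian motion associated with $X-x$.*

**Remark 3.2.** For $H=\frac12$, we have $s=0$, and the energy is the classical functional with $|b|^2$ replaced by $\sum_j|b_j|^2$. For general $H$, the theorem shows that $P\ll Q$ exactly when $\mathcal E_T^b<\infty$ $P$-almost surely, and that $P\perp Q$ exactly when $\mathcal E_T^b=\infty$ $P$-almost surely. Uniqueness in law is not needed.

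## 4. Identification of the drift and examples

The singular half of Theorem 3.1 extends to two irregular drifts. We write $P\wedge P'$ for the largest measure below both $P$ and $P'$.

**Theorem 4.1.** *Let $P$ and $P'$ be the laws of solutions with drifts $b$ and $b'$, both satisfying Assumption (S). Then*

$$(P\wedge P')(\mathcal E_T^{b-b'}=\infty)=0.$$

*If $Hd<1$ and there is no nonempty open set on which $b-b'$ belongs to $W^{s,2}$, then $P\perp P'$.*

Thus, such drifts can be told apart without error from one path on an arbitrarily short interval. We prove the converse only for $b'=0$, in Theorem 3.1.

The first example shows that the condition $\alpha>1-\frac1{2H}$ of [5, 17] cannot be relaxed on the scale $\mathcal C^\alpha$, even at its endpoint, for any $H$ and $d$.

**Corollary 4.2.** *Let $b(y)=e_1\sum_{j\ge1}c_j\cos(2^jy_1)$, where $|c_j|\le C2^{-j\alpha}$, and suppose that Assumption (S) holds. Then $P$ and $Q$ are equivalent if $\sum_j4^{js}c_j^2<\infty$ and mutually singular otherwise.*

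The second example is skew fBm, that is, the case $d=1$, $x=0$ and $b=\vartheta\delta_0$ with $\vartheta\neq0$. For every $H<\frac12$, a weak solution with $\|\psi_t-\psi_u\|_{L^m}\le C_m|t-u|^{1-H}$ for all $m$ is constructed in [3, Section 2].

**Corollary 4.3.** *The law of any such solution is equivalent to $Q$ if $H<\frac13$. It is singular with respect to $Q$ if $\frac13\le H<\frac12$.*

## 5. Proof of Theorem 1.1, Theorem 3.1, Theorem 4.1 and the corollaries

The first two lemmas adapt classical arguments for Brownian motion (cf. [14, 16]).

**Lemma 5.1.** *If $X=x+\psi+B$ with $\psi$ continuous and adapted, then $\mathbb P(X\in\cdot\,,\psi\in\mathcal H)\ll Q$.*

*Proof.* Let $\Lambda_t=\int_0^t|\mathcal K^{-1}\psi|^2du$ if $\psi|_{[0,t]}$ belongs to the Cameron–Martin space on $[0,t]$, and let $\Lambda_t=\infty$ otherwise. This process is adapted, nondecreasing and left-continuous.

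Put $\sigma=\inf\{t:\Lambda_t>N\}\wedge T$ and $v=\mathbf 1_{[0,\sigma]}\mathcal K^{-1}\psi$. Since $\int_0^T|v|^2dt\le N$, Girsanov's theorem shows that the law of $x+\mathcal Kv+B$ is equivalent to $Q$. This process coincides with $X$ on $\{\Lambda_T\le N\}$. Now let $N\to\infty$. ∎

For a weak solution, $\psi$ is adapted to the completed filtration of $X$, and hence so are $B$ and $W$. We may therefore view them as processes on path space, where $W$ is a $P$-Brownian motion for the canonical filtration.

**Lemma 5.2.** *Let $P$ and $P'$ be laws of weak solutions whose drift terms $\psi$ and $\psi'$ are almost surely Hölder continuous of some order greater than $H$. Let $\mu$ be a probability measure with $\mu\ll P$ and $\mu\ll P'$. Then there are progressive processes $v$ and $v'$, with paths in $L^2[0,T]$, such that $W-\int v\,dt$ and $W'-\int v'dt$ are $\mu$-Brownian motions and*

$$\psi-\psi'=\mathcal K(v'-v)\qquad\mu\text{-almost surely.}$$

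*Proof.* The existence of $v$ and $v'$ is Girsanov's theorem for absolutely continuous changes of measure [14, Theorem III.3.11]. Their square integrability follows from the Kunita–Watanabe inequality, since the density processes are $\mu$-almost surely bounded away from zero.

Let $\widetilde B$ and $\widetilde B'$ be the fBms built from the two $\mu$-Brownian motions, and let $R$ be the difference of these Brownian motions. Then

$$\zeta_t:=\int_0^tK(t,u)\,dR_u=\widetilde B_t-\widetilde B'_t=\psi'_t-\psi_t+\mathcal K(v'-v)(t).$$

The last expression shows that $\varepsilon^{-H}(\zeta_{t+\varepsilon}-\zeta_t)\to0$ almost surely. The middle expression shows that these variables are bounded in $L^4(\mu)$, uniformly in $t$ and $\varepsilon$. They therefore tend to zero in $L^2(\mu\otimes dt)$.

Write $\mathbb E_\mu|R_t|^2=\int_0^t\rho_u\,du$. Itô's isometry and Fubini's theorem give

$$\varepsilon^{-2H}\int_0^{T-\varepsilon}\mathbb E_\mu|\zeta_{t+\varepsilon}-\zeta_t|^2dt\ge\int_\varepsilon^{T-\varepsilon}\rho_u\,\varepsilon^{-2H}\int_u^{u+\varepsilon}K(t,u)^2dt\,du.$$

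By Fatou's lemma, the lower limit of the right-hand side is at least $\frac{c_H^2}{2H}\int_0^T\rho_u\,du$. Hence $R=0$ and $\zeta=0$. ∎

**Lemma 5.3.** *Let $f\in\mathcal C^\alpha$ for some $\alpha\in\mathbb R$. Then $f$ belongs to $W^{s,2}$ near $y$ if and only if $\sum_j4^{js}\int_U|f_j|^2<\infty$ for some neighborhood $U$ of $y$.*

*Proof.* Suppose that $\eta f\in W^{s,2}$, where $\eta\in C_c^\infty$ equals $1$ near $\overline U$. On $U$, the blocks of $(1-\eta)f$ are $O(2^{-Nj})$ for every $N$. The series is therefore finite.

Conversely, suppose that the series is finite, and let $\eta\in C_c^\infty(U)$. For $j\ge3$, write

$$\eta f_j=(S_{j-3}\eta)f_j+(\eta-S_{j-3}\eta)f_j.$$

The second term is $O(2^{-Nj})$ in $W^{1,2}$ for every $N$. The first has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$ and $L^2$-norm at most $\|\eta f_j\|_2+O(2^{-Nj})$. Summing over $j$ gives $\eta f\in W^{s,2}$. ∎

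*Proof of Theorem 4.1.* Suppose that $P\wedge P'\neq0$, and let $\mu$ be its normalization. Put $f=b-b'$. By Lemma 5.2, $A^f=\psi-\psi'\in\mathcal H$ $\mu$-almost surely. Theorem 2.1, applied under $P$, gives $\mathcal E_T^f<\infty$ $\mu$-almost surely. This proves the first claim.

Now let $Hd<1$. If $P\wedge P'\ne0$, there is an event $\Gamma$ of positive probability on which $\mathcal E_T^f$ and the Hölder seminorm of $\psi$ are bounded. Then

$$\sum_j4^{js}\int|f_j|^2\,d\ell_\Gamma<\infty.$$

By Proposition 2.2, the density of $\ell_\Gamma$ is bounded below on some ball. Lemma 5.3 shows that $f$ belongs to $W^{s,2}$ on a nonempty open set. ∎

*Proof of Theorem 3.1.* The first assertion of Part 1 follows from Theorem 2.1 and Lemma 5.1. The second is Theorem 4.1 with $b'=0$. Part 1 also gives the "only if" statement of Part 2.

Suppose that $\mathcal E_T^b<\infty$ almost surely under $P$ and $Q$. Then $P\ll Q$. By Theorem 2.1, $A^b$ is defined and belongs to $\mathcal H$ almost surely under $P+Q$. Set $\upsilon=\mathcal K^{-1}A^b$.

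Under $Q$, the canonical filtration is generated by $W'$. The density process $Z$ is thus continuous, with $dZ=z\cdot dW'$. Apply Lemma 5.2 with $\mu=P$ and $P'=Q$. Here $v=0$ and $v'=z/Z$, so $z=Z\upsilon$ holds $Q\otimes dt$-almost everywhere on $\{Z>0\}$.

Consequently, $Z$ equals the stochastic exponential of $\int\upsilon\cdot dW'$ until its first zero. Since $\int_0^T|\upsilon|^2dt<\infty$ $Q$-almost surely, this exponential is bounded away from zero on $[0,T]$. So $Z$ never vanishes. ∎

*Proof of Theorem 1.1.* Let $O$ be the open set of points near which $b$ belongs to $W^{s,2}$. By Lemma 5.3, $\sum_j4^{js}\int_U|b_j|^2<\infty$ for every compact $U\subset O$. By Proposition 2.2, it follows that

$$\mathcal E_t^b<\infty\quad\text{almost surely on }\{X([0,t])\subset O\},\tag{5.1}$$

under both $P$ and $Q$.

Since $Hd<1$, fBm has a jointly continuous local time $L$ [12, 19]. Under $Q$, we have $\mathcal E^b_t=\sum_j4^{js}\int|b_j|^2L_t\,dy$. Lemma 5.3 therefore gives, for every $y$,

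$$Q\big(\mathcal E_t^b<\infty,\ L_t(y)>0\big)>0\quad\Longrightarrow\quad y\in O.\tag{5.2}$$

Moreover, $\mathbb E_QL_t(y)=\int_0^t(2\pi u^{2H})^{-d/2}e^{-|y-x|^2/(2u^{2H})}du>0$. Part 1 now follows from (5.1), (5.2) and Theorem 3.1.

By self-similarity, $Q(L_t(x)>0)$ does not depend on $t$. It is positive, so it equals $1$ by Blumenthal's law for $W'$. If $x\notin O$, then (5.2) gives $\mathcal E^b_t=\infty$ $Q$-almost surely. By Theorem 4.1 with $b'=0$, the laws on $[0,t]$ are singular.

If $x\in O$, then $P(X([0,t])\subset O)>0$ for small $t$. By (5.1) and Theorem 3.1, the laws on $[0,t]$ are not singular. ∎

*Proof of Corollary 4.2.* We have $b_j(y)=e_1c_j\cos(2^jy_1)$. If $\sum4^{js}c_j^2<\infty$, the energy is bounded and Theorem 3.1 applies.

Under $Q$, the first coordinate of $X$ has an occupation density. By the Riemann–Lebesgue lemma, $\int_0^T\cos^2(2^jX^1_t)\,dt\to T/2$ almost surely. If the series diverges, then $\mathcal E_T^b=\infty$ $Q$-almost surely, and Theorem 4.1 gives $P\perp Q$. ∎

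*Proof of Corollary 4.3.* We have $\delta_0\in\mathcal C^{-1}$, and $\delta_0$ belongs to $W^{s,2}$ near $0$ exactly when $s<-\frac12$, that is, when $H<\frac13$. In this case Assumption (S) holds, and Theorem 1.1 gives equivalence.

Let $\frac13\le H<\frac12$. Since $1-H>H$, Lemma 5.2 applies with $P'=Q$. Since $-1>-\frac1{2H}$, Theorem 2.1 applies under $Q$ with $\gamma=H+\frac12$. Together, they show that $P\wedge Q$ is carried by $\{\mathcal E^b_T<\infty\}$. This set is $Q$-null by (5.2), because $L_T(0)>0$ almost surely. ∎

## 6. Proof of Theorem 2.1 and Proposition 2.2

We may assume that $f$ is real-valued. By stopping $\psi$, we may assume that $|\psi_t-\psi_u|\le M|t-u|^\gamma$ for a constant $M$. By decreasing $\alpha$, we may assume that $\alpha<\min(0,s)$.

Fix $\kappa\in(0,\frac12)$ so small that

$$\beta:=(1-\kappa)\gamma/H-1>-\alpha.$$

Put $\beta'=\min(1,\frac1{2H})$ and $h=\min(H,1-H)$. Then

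$$-\beta<\alpha<s<\beta',\qquad 0<\beta,\beta'\le\tfrac1{2H}.\tag{6.1}$$

To the spatial frequency $2^j$ we associate the time scale $\tau_j=2^{-j/H}$ and the lag $\delta_j=\tau_j^{1-\kappa}$.

Given a stopping time $\sigma\le T$ and a bounded function $g$, define

$$[g]_j=\Big(\mathbb E\int_0^\sigma|g(X_t)|^2dt\Big)^{1/2}+\tau_j^{1/2-\kappa}\|g\|_\infty.$$

The second term will absorb all boundary effects. For $g=f_j$ it is negligible, because

$$\tau_j^{1/2-\kappa}2^{-j\alpha}=2^{-j(s+\varepsilon_0)},\qquad\varepsilon_0:=\alpha-1+\frac{1-\kappa}H\ge\alpha+\beta>0.\tag{6.2}$$

The constants in Lemmas 6.1–6.3 do not depend on $\sigma$, $j$ or $g$. We divide the argument into four steps.

### Step 1: Freezing the drift

Fix $j$ and write $\delta=\delta_j$. For $t\in[\delta,T]$, put

$$\widehat X_t=x+\psi_{t-\delta}+B_t,\qquad w_t=\mathbf 1_{\{t-\delta<\sigma\}},$$

and let $w_t=0$ for all other $t$. Then $w_t$ is $\mathcal F_{t-\delta}$-measurable, and $w$ differs from $\mathbf 1_{[0,\sigma]}$ on a set of length at most $2\delta$. Moreover, $2^j|X_t-\widehat X_t|\le M2^{-j\beta}$.

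Conditioning a two-sided fBm on its whole past and using the Mandelbrot–van Ness representation, we obtain, coordinatewise,

$$\operatorname{Var}(B_t\mid\mathcal F_u)\ge c(t-u)^{2H},\qquad\operatorname{Var}\big(\mathbb E[B_{t+v}-B_t\mid\mathcal F_{t-\delta}]\big)\le Cv^2\delta^{2H-2}.\tag{6.3}$$

In particular, given $\mathcal F_{t-\delta}$, the vector $\widehat X_t$ is Gaussian with covariance $VI$, where $\sqrt V\ge c2^{-j(1-\kappa)}$.

Let $\nu=d+4/(\kappa H)$ and $k_i(z)=2^{id}(1+2^i|z|)^{-\nu}$. For bounded $g$, we have

$$(k_i*|g|)(y+z)\le(1+2^i|z|)^\nu(k_i*|g|)(y).\tag{6.4}$$

Let $\mathcal B_j$ be the set of bounded functions with spectrum in $\{|\xi|\le2^{j+1}\}$. For $g\in\mathcal B_j$, write $g^*=k_j*|g|$. Since $g$ is reproduced by a Schwartz kernel at scale $2^{-j}$,

$$|g(y+z)|+2^{-j}|\nabla g(y+z)|\le C(1+2^j|z|)^\nu g^*(y).\tag{6.5}$$

It follows that

$$|g(X_t)-g(\widehat X_t)|\le C2^{-j\beta}g^*(\widehat X_t),\qquad c\,g^*(\widehat X_t)\le g^*(X_t)\le Cg^*(\widehat X_t).\tag{6.6}$$

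**Lemma 6.1.** *If $g$ is bounded and $(1-\frac\kappa2)j\le i\le j$, then*

$$\mathbb E\int w_t\,(k_i*|g|)(\widehat X_t)^2dt\le C\,\mathbb E\int w_t|g(\widehat X_t)|^2dt+C\tau_j\|g\|_\infty^2.\tag{6.7}$$

*If $g\in\mathcal B_j$, then*

$$\mathbb E\int w_t\,g^*(\widehat X_t)^2dt\le C[g]_j^2.\tag{6.8}$$

*Proof.* By Jensen's inequality, $(k_i*|g|)^2\le Ck_i*|g|^2$. By the choice of $\nu$, the mass of $k_i$ outside $\{|z|\le2^{-j(1-3\kappa/4)}\}$ is at most $C\tau_j$.

For $z$ in this ball, $|z|\le C2^{-j\kappa/4}\sqrt V$. Condition on $\mathcal F_{t-\delta}$. Within distance $2^{j\kappa/4}\sqrt V$ of the mean of $\widehat X_t$, the density of $\widehat X_t-z$ is at most $C$ times that of $\widehat X_t$. The remaining region has probability at most $C\tau_j$. This proves (6.7).

Let $I$ be the left-hand side of (6.8). By (6.7) and (6.6), $I\le C[g]_j^2+C4^{-j\beta}I$. For large $j$, the last term can be absorbed. For bounded $j$, the claim is trivial. ∎

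**Lemma 6.2.** *Let $\delta\le t<t+v\le T$ and $v\le\delta$. Put $\omega_v=B_{t+v}-B_t$ and $\mathcal G_t=\mathcal F_{t-\delta}\vee\sigma(B_t)$. Given $\mathcal G_t$, the vector $\omega_v$ has law $N(m,(v^{2H}-\varsigma^2)I)$, where*

$$m\sim N(0,\varsigma^2I),\qquad\varsigma\le Cv^H(v/\delta)^h.$$

*Proof.* We argue coordinatewise. Let $U=B_t-\mathbb E[B_t\mid\mathcal F_{t-\delta}]$. Then $m$ is the sum of $\mathbb E[\omega_v\mid\mathcal F_{t-\delta}]$ and the orthogonal projection of $\omega_v$ onto $U$. By (6.3), the first term has standard deviation at most $Cv\delta^{H-1}$.

Next,

$$\operatorname{Cov}(\omega_v,B_t-B_{t-\delta})=\tfrac12\big((\delta+v)^{2H}-\delta^{2H}-v^{2H}\big).$$

Together with (6.3), this gives $|\operatorname{Cov}(\omega_v,U)|\le C(v^{2H}+v\delta^{2H-1})$. Since $\operatorname{Var}U\ge c\delta^{2H}$, we obtain $\varsigma\le C(v^{2H}\delta^{-H}+v\delta^{H-1})$. ∎

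### Step 2: Finite energy is sufficient

Let $\Lambda_0=[-1,1]$ and $\Lambda_n=\{\lambda:\tau_{n-1}^{-1}<|\lambda|\le\tau_n^{-1}\}$ for $n\geq1$. For a random function $G$ of time, with Fourier transform $\widetilde G$, put

$$\|G\|_{(n)}^2=\mathbb E\int_{\Lambda_n}|\widetilde G(\lambda)|^2d\lambda.$$

Then $\mathbb E\|G\|^2_{W^{rH,2}}$ is comparable to $\sum_n4^{nr}\|G\|_{(n)}^2$. Let $a_l=2^{\beta l}$ for $l\le0$ and $a_l=2^{-\beta'l}$ for $l\ge0$.

**Lemma 6.3.** *Let $g\in\mathcal B_j$. If $j\ge1$, assume also that the spectrum of $g$ lies in $\{|\xi|\ge2^{j-1}\}$. Then $G=g(X)\mathbf 1_{[0,\sigma]}$ satisfies*

$$\|G\|_{(n)}\le Ca_{n-j}[g]_j,\qquad n\ge0.$$

*Proof.* The case $n=j$ is Plancherel's theorem.

*The case $n>j$.* Take $v=\tau_n$ and $\Xi=|\omega_v|/v^H$. By (6.5),

$$|g(X_{t+v})-g(X_t)|\le C(v/\tau_j)^H(1+\Xi)^{\nu+1}g^*(X_t).$$

For $t<\delta$, we use $g^*\le C\|g\|_\infty$. For $t\ge\delta$, we replace $g^*(X_t)$ by $g^*(\widehat X_t)$ and condition on $\mathcal G_t$. By Lemma 6.2, $\mathbb E[(1+\Xi)^{2\nu+2}\mid\mathcal G_t]\le C$ on $\{|m|\le v^H\}$. Since $\varsigma\le Cv^H\tau_j^{\kappa h}$, the expectation of $(1+\Xi)^{2\nu+2}$ over the complement is at most $C\tau_j$.

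Using (6.8), and accounting for the jumps of $G$ at $0$ and $\sigma$, we get

$$\mathbb E\|G(\cdot+v)-G\|_2^2\le C(v/\tau_j)^{2H}[g]_j^2+2v\|g\|_\infty^2\le Ca_{n-j}^2[g]_j^2.$$

The claim follows because $|e^{i\lambda v}-1|\ge c$ on $\Lambda_n$.

*The case $n<j$.* Write $G=G^1+G^2+G^3$, where

$$G^1=w\,g(\widehat X),\qquad G^2=w\,(g(X)-g(\widehat X)),\qquad G^3=(\mathbf 1_{[0,\sigma]}-w)\,g(X).$$

By (6.6) and (6.8), $\mathbb E\|G^2\|_2^2\le C4^{-j\beta}[g]_j^2$. We claim that

$$\sup_\lambda\mathbb E\big[|\widetilde{G^1}(\lambda)|^2+|\widetilde{G^3}(\lambda)|^2\big]\le C\tau_j[g]_j^2.\tag{6.9}$$

Granting this, we have $\|G\|^2_{(n)}\le C(\tau_j/\tau_n+4^{-j\beta})[g]_j^2$, and the lemma follows from $2\beta\le1/H$.

For $G^3$, the claim follows from $|\widetilde{G^3}|\le2\delta\|g\|_\infty$. To treat $G^1$, let $\delta\le u<t\le T$. Put $u'=\max(u,t-\delta)$, and let $V'\ge c(t-u')^{2H}$ be the coordinatewise variance of $B_t$ given $\mathcal F_{u'}$.

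Given $\mathcal F_{t-\delta}$, expand $g(\widehat X_t)$ in Hermite polynomials. Let $q_l$ be the conditional second moment of the component of degree $l$. By Mehler's formula,

$$\mathbb E\Big[\big|\mathbb E[g(\widehat X_t)\mid\mathcal F_{u'}]\big|^2\,\Big|\,\mathcal F_{t-\delta}\Big]=\sum_{l\ge0}(1-V'/V)^lq_l.\tag{6.10}$$

The same formula with $V/2$ in place of $V'$, together with the heat kernel bound for functions with spectrum in an annulus [1, Lemma 2.4], gives

$$\sum_{l\ge0}2^{-l}q_l\le\|e^{V\Delta/4}g\|_\infty^2\le Ce^{-c_14^jV}\|g\|_\infty^2.$$

Splitting the series in (6.10) at $l=c_14^jV/2$, we bound it by

$$e^{-c_14^jV'/2}\sum_lq_l+Ce^{-c_14^jV/2}\|g\|_\infty^2.$$

Both $G^1_u$ and $w_t$ are $\mathcal F_{u'}$-measurable, and $4^jV\ge c4^{j\kappa}$. The Cauchy–Schwarz inequality therefore yields

$$|\mathbb E[G_u^1G_t^1]|\le e^{-c((t-u)/\tau_j)^{2H}}\|G^1_u\|_{L^2}\|G_t^1\|_{L^2}+Ce^{-c4^{j\kappa}}\|g\|_\infty^2.$$

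Integrating over $u$ and $t$ and using (6.8) proves (6.9). ∎

Put $e_j=[f_j]_j$. Lemma 6.3 and Young's inequality for sequences give, for $-\beta<r<\beta'$ and any finite set $\mathcal I$ of indices,

$$\mathbb E\Big\|\sum_{j\in \mathcal I}f_j(X)\mathbf 1_{[0,\sigma]}\Big\|^2_{W^{rH,2}(\mathbb R)}\le C\sum_{j\in \mathcal I}4^{jr}e_j^2.\tag{6.11}$$

First take $\sigma=T$ and $r\in(-\beta,\alpha)$. Since $e_j\le C2^{-j\alpha}$, the series $\sum_jf_j(X)\mathbf 1_{[0,T]}$ converges in $L^2(\Omega;W^{rH,2})$. As $rH>-\frac12$, the indicators $\mathbf 1_{[0,t]}$, $t\leq T$, are bounded in the dual space. Hence the primitives converge uniformly in probability, which defines $A=A^f$.

Next take $\sigma=\inf\{t:\mathcal E_t^f>N\}\wedge T$. By left-continuity, $\mathcal E^f_\sigma\le N$. So $\sum4^{js}e_j^2<\infty$ by (6.2). By (6.11) with $r=s$, we have $A_{\cdot\wedge\sigma}\in\mathcal H$ almost surely. Letting $N\to\infty$ shows that $A\in\mathcal H$ almost surely on $\{\mathcal E_T^f<\infty\}$.

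### Step 3: Finite energy is necessary

Define

$$Y_j(t)=\frac{2A_{t+\tau_j}-A_t-A_{t+2\tau_j}}{\tau_j},\qquad\mathcal N_t=\sum_j4^{js}\int_0^{(t-2\tau_j)_+}|Y_j(u)|^2du.$$

The function $Y_j$ is obtained from the derivative of $A$ by a Fourier multiplier $p(\tau_j\lambda)$ with $|p(\lambda)|\le C\min(|\lambda|,|\lambda|^{-1})$. Since

$$\sum_j4^{js}|p(\tau_j\lambda)|^2\le C(1+|\lambda|)^{2sH},$$

we have $\mathcal N_T<\infty$ whenever $A\in\mathcal H$.

The process $\mathcal N$ is adapted, nondecreasing and left-continuous. Take $\sigma=\inf\{t:\mathcal N_t>N\}\wedge T$, and put

$$\|Y\|_{j,\sigma}^2=\mathbb E\int_0^{(\sigma-2\tau_j)_+}|Y(t)|^2dt,\qquad y_j=\|Y_j\|_{j,\sigma}.$$

Then $\sum4^{js}y_j^2\le N$. It suffices to prove that $\sum4^{js}e_j^2<\infty$. Indeed, this gives $\mathcal E^f_\sigma<\infty$ almost surely, and $\sigma=T$ on $\{\mathcal N_T\le N\}$.

For bounded $g$, write

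$$Y_j^g(t)=\int_0^1\big(g(X_{t+\tau_jv})-g(X_{t+\tau_j(1+v)})\big)\,dv,$$

so that $Y_j=\sum_iY_j^{f_i}$. Fix $\varepsilon\in(0,\kappa/2]$, to be chosen below, and put

$$J=\lfloor(1+\varepsilon)j\rfloor,\qquad F=\sum_{|i-j|\le\varepsilon j}f_i\in\mathcal B_J,\qquad\varepsilon_1=\min\Big(\beta,\frac{h\kappa}{4H}\Big).$$

The next lemma is the key lower bound. It recovers $f_j$ from the conditional mean of $Y_j^F$ given the current position.

**Lemma 6.4.** *For all large $j$,*

$$\Big(\mathbb E\int_0^\sigma|f_j(X_t)|^2dt\Big)^{1/2}\le C\|Y_j^F\|_{j,\sigma}+C2^{-j(\varepsilon_1-(\nu+1)\varepsilon)}[F]_J+C\tau_J^{1/2-\kappa}\|F\|_\infty.$$

*Proof.* We use the objects $\delta$, $\widehat X$, $w$, $\mathcal G_t$ and $F^*$ of Step 1 at level $J$. Since $\varepsilon\le\kappa/2$, we have $\tau_j/\delta\le\tau_j^{\kappa/2}$. In particular, $2\tau_j\le\delta$ for large $j$.

Let $\delta\le t\le T-2\tau_j$ and $0<v\le2\tau_j$. Lemma 6.2 gives $\varsigma\le C2^{-j(1+2\varepsilon_1)}$. Hence the event $\{|m|\le2^{-j(1+\varepsilon_1)}\}$ fails with probability at most $C\tau_J$. On this event, we make two replacements.

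First, $|X_{t+v}-\widehat X_t-\omega_v|\le C2^{-J(1+\beta)}$. Since $2^Jv^H\le C2^{\varepsilon j}$, (6.5) gives

$$\mathbb E\big[|F(X_{t+v})-F(\widehat X_t+\omega_v)|\,\big|\,\mathcal G_t\big]\le C2^{-j(\beta-\nu\varepsilon)}F^*(\widehat X_t).$$

Second, given $\mathcal G_t$, the vector $\omega_v$ has the law of $m+(v^{2H}-\varsigma^2)^{1/2}\eta$, where $\eta$ is standard normal. This differs from $v^H\eta$ by at most $|m|+\varsigma|\eta|$. Applying (6.5) again and combining the two bounds, we get

$$\big|\mathbb E[F(X_{t+v})\mid\mathcal G_t]-e^{v^{2H}\Delta/2}F(\widehat X_t)\big|\le C2^{-j(\varepsilon_1-(\nu+1)\varepsilon)}F^*(\widehat X_t).\tag{6.12}$$

Off the event, the left-hand side of (6.12) is at most $2\|F\|_\infty$.

Now define $\overline F=q(2^{-j}D)F$, where

$$q(\xi)=\int_0^1\big(e^{-v^{2H}|\xi|^2/2}-e^{-(1+v)^{2H}|\xi|^2/2}\big)\,dv.$$

Then $\|\overline F\|_\infty\le2\|F\|_\infty$. Averaging (6.12) over $v$ compares $\mathbb E[Y_j^F(t)\mid\mathcal G_t]$ with $\overline F(\widehat X_t)$. Since $w_t$ is $\mathcal G_t$-measurable, Minkowski's inequality, the conditional Jensen inequality and (6.8) give

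$$\Big(\mathbb E\int w_t|\overline F(\widehat X_t)|^2dt\Big)^{1/2}\le\|Y_j^F\|_{j,\sigma}+C2^{-j(\varepsilon_1-(\nu+1)\varepsilon)}[F]_J+C\delta^{1/2}\|F\|_\infty.\tag{6.13}$$

The last term covers the exceptional event and the times $t>\sigma-2\tau_j$.

The function $q$ is smooth and strictly positive away from the origin. For large $j$, the $j$th block of $F$ is $f_j$. Thus $f_j$ is the convolution of $\overline F$ with a fixed Schwartz kernel rescaled to $2^{-j}$. By (6.4),

$$|f_j(X_t)|\le C(k_j*|\overline F|)(\widehat X_t).$$

Since $j\ge(1-\frac\kappa2)J$, we may apply (6.7) with $(j,J)$ in place of $(i,j)$. Combining it with (6.13), and using $\|f_j\|_\infty\le C\|F\|_\infty$ for $t<\delta$, proves the lemma. ∎

We conclude by a bootstrap. Suppose that, for some $r\in[\alpha,s]$,

$$e_i\le C2^{-ir}\qquad\text{for all }i.\tag{6.14}$$

This holds for $r=\alpha$. On $\Lambda_n$, we have $|p(\tau_j\lambda)|\le C2^{-|n-j|/H}$. By Lemma 6.3 and (6.1),

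$$\|Y_j^{f_i}\|_{j,\sigma}\le C\sum_n2^{-|n-j|/H}a_{n-i}e_i\le Ca_{j-i}e_i.$$

Summing over $|i-j|>\varepsilon j$ gives

$$\|Y_j^F\|_{j,\sigma}\le y_j+C2^{-jr}\,2^{-\varepsilon j\min(\beta+\alpha,\ \beta'-s)}.$$

Let $\nu'=1+|\alpha|+|s|$. By (6.14) and (6.2),

$$[F]_J\le\sum_{|i-j|\le\varepsilon j}e_i\le C2^{-j(r-\nu'\varepsilon)},\qquad\tau_J^{1/2-\kappa}\|F\|_\infty\le C2^{-j(s+\varepsilon_0-\nu'\varepsilon)}.$$

Choose $\varepsilon$ so small that $(\nu+1+\nu')\varepsilon<\min(\varepsilon_0,\varepsilon_1)$. Lemma 6.4 and (6.2) then yield

$$e_j\le Cy_j+C2^{-j(r+\varepsilon_2)}\qquad\text{for all }j,\tag{6.15}$$

where $\varepsilon_2>0$ does not depend on $r$.

Since $y_j\le\sqrt N2^{-js}$, it follows that (6.14) holds with $\min(s,r+\varepsilon_2)$ in place of $r$. After finitely many steps, it holds with $r=s$. A last application of (6.15) gives $\sum4^{js}e_j^2<\infty$. This completes the proof of Theorem 2.1. ∎

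### Step 4: Proof of Proposition 2.2

Stopping $\psi$ does not change $X$ on $\Gamma$, so we may again assume that its Hölder seminorm is bounded. Take $\sigma=T$, and choose $\kappa$ so small that $\beta>0$ and $1-\kappa>Hd$. Steps 1 and 2, up to and including Lemma 6.3, do not involve $f$ and remain valid.

Let $\Sigma_j=\|S_j\ell_\Omega\|_\infty$, which is finite. Choose a nonnegative Schwartz function that is at least $1$ on the unit ball and has spectrum in the unit ball. Convolving $\ell_\Omega$ with its rescaling shows that every ball of radius $2^{-j}$ has $\ell_\Omega$-mass at most $C2^{-jd}\Sigma_j$. Therefore $\|k_j*\ell_\Omega\|_\infty\le C\Sigma_j$.

For $j\ge1$, let $\phi_j$ be the convolution kernel of the $j$th block, and put $g=\phi_j(y-\cdot)$. Then $|g|+g^*\le Ck_j(y-\cdot)$, and so

$$[g]_j\le C2^{jd/2}\Sigma_j^{1/2}+C\tau_j^{1/2-\kappa}2^{jd}.$$

We apply (6.9) at $\lambda=0$ and bound $G^2$ in $L^1$ by (6.6). This gives, for some $\varepsilon>0$ and uniformly in $y$,

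$$\mathbb E\Big|\int_0^T\phi_j(y-X_t)\,dt\Big|\le C\tau_j^{1/2}[g]_j+C2^{-j\beta}\Sigma_j\le C2^{-\varepsilon j}(1+\Sigma_j).\tag{6.16}$$

Thus $\Sigma_j\le\Sigma_{j-1}+C2^{-\varepsilon j}(1+\Sigma_j)$, and the sequence $\Sigma_j$ is bounded. By (6.16), $\|\phi_j*\ell_\Gamma\|_\infty\le C2^{-\varepsilon j}$. The Littlewood–Paley series of $\ell_\Gamma$ therefore converges uniformly, and its sum is the required density. ∎
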